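\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}

\title[Viscous non-resistive MHD systems]{Global well-posedness of viscous non-resistive MHD systems in a layer by a single energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q35, 76D03, 76N10, 76W05}
\keywords{MHD; Zero resistivity; Global well-posedness; Energy method.}

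\begin{document}

\begin{abstract}
Tan and Wang proved that the compressible and incompressible viscous non-resistive MHD systems in a flat layer with no-slip walls have global, almost exponentially decaying solutions near a uniform vertical magnetic field. We give a short proof of both theorems. One energy inequality without time weights covers the two systems and closes by itself. The two-tier energy method is not needed, and the decay follows after global existence. In the incompressible case the resulting bound is stronger than the original one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation}

A viscous, perfectly conducting fluid in the layer $\Omega=\mathbb{R}^2\times(0,1)$ has density $\tilde\rho$, velocity $\tilde u$, magnetic field $\tilde B$ and total pressure $\tilde p$ satisfying
\begin{equation}\label{euler}
\begin{cases}
\dt\tilde\rho+\dv(\tilde\rho\tilde u)=0&\text{in }\Omega\\
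\tilde\rho(\dt\tilde u+\tilde u\cdot\nabla\tilde u)-\mu\Delta\tilde u-(\mu+\mu')\nabla\dv\tilde u+\nabla\tilde p=\kappa\tilde B\cdot\nabla\tilde B&\text{in }\Omega\\
\dt\tilde B+\tilde u\cdot\nabla\tilde B-\tilde B\cdot\nabla\tilde u+\tilde B\dv\tilde u=0,\quad\dv\tilde B=0&\text{in }\Omega\\
\tilde u=0&\text{on }\p\Omega,
\end{cases}
\end{equation}
where $\mu,\kappa>0$ and $\mu'+\frac23\mu\ge0$. In the compressible case, denoted (C), $\tilde p=P(\tilde\rho)+\frac\kappa2|\tilde B|^2$ for a smooth pressure law with $P'>0$. In the incompressible case, denoted (IC), $\dv\tilde u=0$ and $\tilde p$ is an unknown. We study small perturbations of the fluid at rest in the field $\bar be_3$, $\bar b\ne0$.

The induction equation has no diffusion, so the field can be damped only through its coupling to the velocity. For the incompressible Cauchy problem, global solutions near a uniform field were constructed in \cite{LXZ,RWXZ,Z} in two dimensions and in \cite{XZ,AZ} in three. Tan and Wang \cite{TW} solved the problem \eqref{euler}, with separate proofs for (C) and (IC). Both proofs use the two-tier energy method of Guo and Tice \cite{GT}, in which the boundedness of a high-order energy and the decay of a low-order one are proved simultaneously, each from the other. Case (IC) requires a third, time-weighted estimate for the highest derivatives. The later works that we know on a transversal field in a three-dimensional viscous layer also use two or more tiers. See \cite{W} for internal waves, \cite{JJ} for stratified compressible fluids, \cite{Li} for heat-conducting fluids and \cite{Zhao} for micropolar fluids. We show that for \eqref{euler} one tier is enough, and that one argument serves both cases.

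\subsection{Conserved quantities}

We use the Lagrangian setting of \cite{TW}. Let $x+\eta(t,x)$ be the flow map, and let $u,B,p$ be the compositions of $\tilde u,\tilde B,\tilde p$ with it. Put
\[
F=I+\nabla\eta,\qquad J=\det F,\qquad\A=F^{-T},\qquad a=J\A=\cof F.
\]
The operators $\nabla_\A,\dv_\A,\Delta_\A$ are obtained by replacing $\p_i$ with $\A_{ik}\p_k$. We recall Piola's identity $\p_ka_{ik}=0$ and the formula $\dt J=J\dv_\A u=\dv(a^Tu)$.

The product $\rho$ of $J$ and the density, the vector $a^TB$, and the trace of $\eta$ on $\p\Omega$ are independent of time. In case (IC), so is $J$. As in \cite{TW}, we consider data for which
\[
B=\bar bJ^{-1}(e_3+\p_3\eta)\ \text{ in }\Omega,\qquad\eta=0\ \text{ on }\p\Omega,
\]
with $\rho=\bar\rho$ a positive constant in case (C), and with $\rho=\rho_0(x)$ and $J=1$ in case (IC).

\subsection{Reformulation}

Set $\beta=\kappa\bar b^2$. Since $B\cdot\nabla_\A=\bar bJ^{-1}\p_3$, multiplying the momentum equation by $J$ gives
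\begin{equation}\label{sys}
\begin{cases}
\dt\eta=u&\text{in }\Omega\\
\rho\dt u-\mu J\Delta_\A u-(\mu+\mu')J\nabla_\A\dv_\A u+a\nabla p=\beta\p_3\big(J^{-1}(e_3+\p_3\eta)\big)&\text{in }\Omega\\
\eta=u=0&\text{on }\p\Omega\\
(\eta,u)|_{t=0}=(\eta_0,u_0).
\end{cases}
\end{equation}
In case (IC) the system is completed by $J=1$. In case (C), after subtracting a constant from the pressure, it is completed by $p=q$, where
\begin{equation}\label{qdef}
q:=P(\bar\rho/J)-P(\bar\rho)+\frac\beta2\big(J^{-2}|e_3+\p_3\eta|^2-1\big).
\end{equation}
These are the two reformulated systems of \cite{TW}.

Case (IC) does not depend on $\mu'$, $P$ or $\bar\rho$. There we fix $\mu'=0$, $P(z)=z$, $\bar\rho=1$, and still define $q$ by \eqref{qdef}. Writing $p=q+\pi$, we have a single system with two closures:
\[
\text{(C)}\quad\pi=0,\qquad\qquad\text{(IC)}\quad J=1.
\]

We now separate the linear part. Write $v_*=(v_1,v_2)$, and $\nabla_*,\dv_*$ for the horizontal operators. With $\gamma=\bar\rho P'(\bar\rho)>0$, define
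\begin{gather*}
Lv=-\mu\Delta v-(\mu+\mu')\nabla\dv v,\qquad
Mv=-\gamma\nabla\dv v-\beta\big(\p_3^2v_*+\nabla_*\dv_*v_*,\,0\big),\\
\Lambda v=(\p_3v,\dv v).
\end{gather*}
Since $\dv_*v_*=\dv v-\p_3v_3$, the field $Mv$ is a combination of first derivatives of $\Lambda v$. Both $L$ and $M$ are symmetric on $H^1_0(\Omega)$, and there
\begin{equation}\label{coer}
(Lv,v)\simeq\norm{v}_{H^1}^2,\qquad
(Mv,v)=\int_\Omega\gamma|\dv v|^2+\beta|\p_3v_*|^2+\beta|\dv_*v_*|^2\simeq\norm{\Lambda v}_{L^2}^2.
\end{equation}

By Piola's identity, the $i$th component of $\mu J\Delta_\A u+(\mu+\mu')J\nabla_\A\dv_\A u$ is
\[
\p_k\big(\mu a_{lk}\A_{lm}\p_mu_i+(\mu+\mu')a_{ik}\A_{lm}\p_mu_l\big).
\]
This field therefore equals $-Lu+\dv(V\nabla u)$, where the tensor $V$ is a smooth function of $\nabla\eta$ vanishing at $0$. Next, $J^{-1}=1-\dv\eta+O(|\nabla\eta|^2)$ gives
\begin{equation}\label{taylor}
q=-\gamma\dv\eta-\beta\dv_*\eta_*+Q_0,\qquad
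\beta J^{-1}(e_3+\p_3\eta)=\beta e_3+\beta(\p_3\eta_*,-\dv_*\eta_*)+Q_1,
\end{equation}
where $Q_0,Q_1$ are smooth functions of $\nabla\eta$ vanishing to second order at $0$. The momentum equation becomes
\begin{equation}\label{form1}
\rho\dt u+Lu+M\eta+a\nabla\pi=\dv S,\qquad S:=V\nabla u+(I-a)q-Q_0I+Q_1\otimes e_3,
\end{equation}
or equivalently
\begin{equation}\label{form2}
\rho\dt u+Lu+M\eta+\nabla\pi=G,\qquad G:=\dv(V\nabla u)+(I-a)\nabla p-\nabla Q_0+\p_3Q_1.
\end{equation}

\section{Main results}

Let $\norm{\cdot}_k$ be the norm of $H^k(\Omega)$, and let $\p^\alpha=\p_1^{\alpha_1}\p_2^{\alpha_2}$ denote a horizontal derivative. At each fixed time we use the anisotropic and parabolic norms
\[
\norm{f}_{k,l}^2=\sum_{|\alpha|\le l}\norm{\p^\alpha f}_k^2,\qquad[f]_k^2=\sum_{0\le2j\le k}\norm{\dt^jf}_{k-2j}^2.
\]
The energy and the dissipation are the same in both cases:
\begin{equation}\label{ED}
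\E_n=[u]_{2n}^2+\norm{\eta}_{2n+1}^2,\qquad\D_n=[u]_{2n+1}^2+\norm{\Lambda\eta}_{2n}^2.
\end{equation}
As $\eta$ vanishes on $\p\Omega$, Poincar\'e's inequality in $x_3$ gives
\begin{equation}\label{poinc}
\norm{\eta}_{2n}^2\ls\norm{\p_3\eta}_{2n}^2\le\D_n.
\end{equation}

We call $(\eta_0,u_0)\in H^{4N+1}\times H^{4N}$ \emph{compatible} if it satisfies the conditions required by the local theory. Thus $\eta_0$ and the values $\dt^ju(0)$, $j<2N$, computed from the equations, vanish on $\p\Omega$. In case (IC), also $J=1$ and $\dv_\A u=0$ at $t=0$.

\begin{thm}\label{main}
Let $N\ge4$ be an integer, and consider either case. In case (IC), assume that $\rho_0$ lies between two positive constants and that $\nabla\rho_0\in H^{4N-1}(\Omega)$. There is $\varepsilon_0>0$ such that, for compatible data with $\E_{2N}(0)\le\varepsilon_0$, the problem \eqref{sys} has a unique global solution. It satisfies
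\begin{equation}\label{bound}
\sup_{t\ge0}\E_{2N}(t)+\int_0^\infty\D_{2N}\,dt\ls\E_{2N}(0)
\end{equation}
and, for $2\le m\le2N$,
\begin{gather}
\E_m(t)\ls(1+t)^{-(4N-2m)}\E_{2N}(0),\label{decay}\\
[\nabla p]_{2m-2}^2\ls\E_m,\qquad[\nabla p]_{2m-1}^2\ls\D_m.\label{press}
\end{gather}
\end{thm}

\begin{remark}
Theorem \ref{main} contains Theorems 2.1 and 2.2 of \cite{TW}. For $m=N+2$ the rate in \eqref{decay} is $(1+t)^{-(2N-4)}$. In case (C), the functionals of \cite{TW} are \eqref{ED} with $\norm{\eta}_{2n}^2$ added to $\D_n$, which changes nothing by \eqref{poinc}. In case (IC), they are
\begin{align*}
\E_n'&=[u]_{2n}^2+[\nabla p]_{2n-2}^2+\norm{\eta}_{1,2n}^2+\norm{\eta}_{2n}^2,\\
\D_n'&=\norm{u}_{1,2n}^2+\norm{u}_{2n}^2+[\dt u]_{2n-1}^2+\norm{\nabla p}_{2n-2}^2+[\nabla\dt p]_{2n-3}^2+\norm{\p_3\eta}_{0,2n}^2+\norm{\eta}_{2n}^2,
\end{align*}
together with $\mathcal F=\norm{\eta}_{4N+1}^2$ and $\mathcal J=\norm{u}_{4N+1}^2+\norm{\nabla p}_{4N-1}^2$. By \eqref{poinc} and \eqref{press},
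\[
\E_{2N}'+\mathcal F\simeq\E_{2N},\qquad\E_{N+2}'\ls\E_{N+2},\qquad\D_{2N}'+\mathcal J\ls\D_{2N}.
\]
Hence
\[
\sup_{t\ge0}\big(\E_{2N}'+\mathcal F+(1+t)^{2N-4}\E_{N+2}'\big)+\int_0^\infty(\D_{2N}'+\mathcal J)\,dt\ls\E_{2N}'(0)+\mathcal F(0).
\]
The estimate in \cite{TW} has the smaller integrand $(1+t)^{-1-\vartheta}\mathcal J$, $\vartheta>0$, in place of $\mathcal J$.
\end{remark}

Like \cite{TW}, we start from the standard local theory and do not reprove it; see \cite{K}, and \cite{GTl} for the construction in the incompressible case. We use it in the following form. There are $\delta_0,T_0>0$ such that compatible data with $\E_{2N}(0)\le\delta_0$ generate a unique solution on $[0,T_0]$ in the class
\begin{equation}\label{class}
\eta\in C_tH^{2n+1},\qquad\dt^ju\in C_tH^{2n-2j}\cap L^2_tH^{2n-2j+1}\quad(0\le j\le n),
\end{equation}
with $n=2N$. The state of this solution at any later time is again compatible. In case (IC), $p$ is determined up to a function of time. Our only other inputs are the classical facts in Appendix \ref{app}.

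For a solution on $[t_0,t_1]$, put
\[
\X_n(t_0,t_1)=\sup_{[t_0,t_1]}\E_n+\int_{t_0}^{t_1}\D_n\,dt.
\]
Theorem \ref{main} will follow from the inequality $\X_n\ls\E_n(t_0)+\X_n^{3/2}$, which we prove for small solutions and every $n\ge2$. The condition $N\ge4$ is kept only so that the local theory is the one used in \cite{TW}.

The obstacle is that $\D_n$ does not bound $\norm{\eta}_{2n+1}^2$. One estimates this norm by testing \eqref{form2} with $\eta$ after $2n$ horizontal derivatives. A nonlinear term $g$ then contributes at most $\norm{g}_{2n-1}\sqrt{\E_n}$, which is acceptable if $\norm{g}_{2n-1}\ls\D_n$. By \eqref{poinc}, this holds for $\nabla\eta\nabla^2u$ and $\nabla\eta\nabla p$. Two kinds of terms remain. The terms $\nabla Q_0$ and $\p_3Q_1$ meet only $\dv\eta$ and $\p_3\eta$ after an integration by parts, and these are dissipated. The other kind comes from the viscosity, and for it we write, schematically,
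\begin{equation}\label{trick}
\nabla^2\eta\,\nabla u=\dt(\nabla^2\eta\,\nabla\eta)-\nabla^2u\,\nabla\eta.
\end{equation}
The time derivative joins the inertial term, and the last product has two dissipated factors. Thus no decay is needed to close the estimate.

The linear part of the argument is also shorter. We never test horizontal derivatives of the equation with those of $u$, and we need no commutators with $\rho_0$. All vertical derivatives are recovered at once by an interpolation inequality.

Several ingredients are not new. The test with $\eta$, the divergence structure of $\dv\eta$ in case (IC), and the ODE for vertical derivatives in case (C) come from \cite{TW}; the ODE goes back to Matsumura and Nishida \cite{MN}. Zhao \cite{Zhao} combines an ODE for the horizontal components with the constraint in an incompressible model. Trading a velocity gradient for a time derivative, as in \eqref{trick}, is a known device for the Cauchy problem in Eulerian variables; see \cite{RWXZ,Zhu}. The interpolation that yields the decay rate follows \cite{SG,GT,TW}.

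\medskip
\noindent\textbf{Notation.}
Repeated indices are summed, $(\nabla v)_{ik}=\p_kv_i$, and $(\dv S)_i=\p_kS_{ik}$. The bracket $(\cdot,\cdot)$ is the $L^2$ product or the $H^{-1}$--$H^1_0$ pairing. Constants in $\ls$ and $\simeq$ may depend on the order of differentiation, the physical parameters and the stated bounds for $\rho_0$. They do not depend on the solution or the time interval.

\section{Compressible and incompressible MHD systems}

Until Section \ref{global}, we fix $n\ge2$, put $s=2n$, and consider a solution of class \eqref{class} on $[t_0,t_1]$. We drop the index $n$ and assume that $\X=\X_n(t_0,t_1)\le\delta$, with $\delta\le1$ small. The symbols $\sup$ and $\int$ refer to time in $[t_0,t_1]$. We assume that $\rho\simeq1$ and $\nabla\rho\in H^{s-1}$, so that multiplication by $\rho$ is bounded on $H^k$ for $0\le k\le s$.

We call a quantity $Y\ge0$ \emph{controlled} if for every $\epsilon>0$
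\begin{equation}\label{ctrl}
Y\le\epsilon\X+C_\epsilon\big(\E(t_0)+\X^{3/2}\big),
\end{equation}
with $C_\epsilon$ independent of the solution and the interval. Examples are $\sup\E^{3/2}$, $\int\sqrt\E\,\D$ and $\int\E\D$. Sums and constant multiples of controlled quantities are controlled. By Young's inequality,
\begin{equation}\label{rule}
\text{if $Y$ is controlled and $0<\theta\le1$, then $\X^{1-\theta}Y^\theta$ is controlled.}
\end{equation}
Our aim is to show that $\X$ itself is controlled.

\subsection{Energy evolution}

We begin with the bounds for the coefficients and the pressure.

\begin{lem}\label{nonlin}
If $h$ is a smooth function of $\nabla\eta$ vanishing at $0$, such as $V$ or $a-I$, then
\begin{equation}\label{h1}
[h]_s^2\ls\E,\qquad[h]_{s-1}^2+[\dt h]_s^2\ls\D.
\end{equation}
Moreover,
\begin{gather}
[\nabla\pi]_{s-2}^2+[\nabla p]_{s-2}^2\ls\E,\qquad[\nabla\pi]_{s-1}^2+[\nabla p]_{s-1}^2\ls\D,\label{pi}\\
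[Q_0]_s^2+[Q_1]_s^2+[S]_s^2+[G]_{s-1}^2\ls\E\D,\label{SG}
\end{gather}
and in case (IC)
\begin{equation}\label{divs}
\norm{\dv\eta}_s^2+[\dv u]_s^2\ls\E\D.
\end{equation}
\end{lem}

\begin{proof}
The relation $\dt\eta=u$ and \eqref{poinc} give
\[
[\nabla\eta]_s^2+[\nabla u]_{s-1}^2\ls\E,\qquad[\nabla\eta]_{s-1}^2+[\Lambda\eta]_s^2+[\nabla u]_s^2\ls\D.
\]
Since $\dt h=h'(\nabla\eta)\nabla u$, Lemma \ref{alg} yields \eqref{h1}. If $h$ vanishes to second order, the same lemma gives
\[
[h]_s\le\norm{h}_s+[\dt h]_{s-2}\ls\norm{\nabla\eta}_{L^\infty}\norm{\nabla\eta}_s+[\nabla\eta]_{s-2}[\nabla u]_{s-2}\ls\sqrt{\E\D}.
\]
This applies to $Q_0$, $Q_1$ and $S-V\nabla u$, and in case (IC) to $\dv\eta=\dv\eta+1-J$. The product $V\nabla u$ has $[\,\cdot\,]_s$ norm $\ls\sqrt{\E\D}$, and in case (IC) so does $\dv u=(I-a):\nabla u$. This proves \eqref{divs} and the first three bounds in \eqref{SG}. Likewise $[S]_{s-1}^2\ls\E$.

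By \eqref{form1}, $\nabla\pi=a^{-1}(\dv S-\rho\dt u-Lu-M\eta)$. Hence, for $k=s-2$ and $k=s-1$,
\[
[\nabla\pi]_k\ls[S]_{k+1}+[u]_{k+2}+[\Lambda\eta]_{k+1}.
\]
Also $[q]_s^2\ls\min(\E,\D)$ by \eqref{h1} and \eqref{taylor}. This proves \eqref{pi}. The bound for $G=\dv S+(I-a)\nabla\pi$ follows.
\end{proof}

\subsubsection{Time derivatives}

\begin{prop}\label{P1}
For $0\le j\le n$, the quantity $\sup\norm{\dt^ju}_0^2+\int\norm{\dt^ju}_1^2$ is controlled. So are $\sup\norm{u}_{s-1}^2$ and $\int[u]_s^2$.
\end{prop}

\begin{proof}
Put $w=\dt^ju$ and $\zeta=\dt^j\eta$. Differentiating \eqref{form1} gives
\begin{equation}\label{tj}
\rho\dt w+Lw+M\zeta+a\nabla\dt^j\pi=g:=\dv\dt^jS-\sum_{l=1}^j\binom jl\dt^la\,\nabla\dt^{j-l}\pi.
\end{equation}
By Lemmas \ref{nonlin} and \ref{alg}, $\norm{g}_{H^{-1}}\ls[S]_s+[\dt a]_{s-2}[\nabla\pi]_{s-2}\ls\sqrt{\E\D}$.

We test with $\phi=w+r$. In case (C) we take $r=0$. In case (IC), where $a^T=F^{-1}$, we take
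\[
\phi=Fz,\quad z=\dt^j(a^Tu),\qquad\text{so that}\qquad r=F\sum_{l=1}^j\binom jl\dt^la^T\,\dt^{j-l}u.
\]
Then $z\in H^1_0$ and $\dv z=0$, so $(a\nabla\dt^j\pi,\phi)=(\nabla\dt^j\pi,z)=0$ by Lemma \ref{orth}. The remainder $r$ vanishes on $\p\Omega$, and Lemma \ref{alg} gives
\[
\norm{r}_0\ls[\dt a]_{s-2}[u]_{s-2}\ls\E,\qquad\norm{r}_1+\norm{\dt r}_0\ls[\dt a]_s[u]_s\ls\sqrt{\E\D}.
\]
The $H^1$ norms of $w$, $\zeta$ and $\phi$ are $\ls\sqrt\D$. In both cases, therefore,
\begin{equation}\label{en}
\frac12\frac d{dt}\big((\rho\phi,\phi)+(M\zeta,\zeta)\big)+(Lw,w)=(g+\rho\dt r,\phi)-(Lw+M\zeta,r)\ls\sqrt\E\,\D.
\end{equation}

For $j=n$ this is the usual energy identity for weak solutions, obtained by mollifying in time. Indeed, in case (C), \eqref{tj} shows that $\rho\dt w\in L^2_tH^{-1}$. In case (IC), let $\mathcal V$ be the divergence-free subspace of $H^1_0$. Then $z\in L^2_t\mathcal V$, and \eqref{tj} multiplied by $F^T$ shows that $\dt(\rho F^TFz)\in L^2_t\mathcal V^*$. The symmetric weight $\rho F^TF$ belongs to $C^1_tL^\infty$.

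Integrating \eqref{en} and using \eqref{coer} proves the first assertion. The second follows from the first inequality in \eqref{interp}, H\"older's inequality in time, and \eqref{rule}.
\end{proof}

\subsubsection{Horizontal derivatives of $\eta$}

The next proposition replaces the two-tier argument.

\begin{prop}\label{P2}
The quantity $\sup\norm{\eta}_{1,s}^2+\int\norm{\Lambda\eta}_{0,s}^2$ is controlled. So is $\int\norm{\Lambda\eta}_{s-1,1}^2$.
\end{prop}

\begin{proof}
Suppressing indices, we have
\[
\dv(V\nabla u)=V\nabla^2u+\nabla V\,\nabla u=V\nabla^2u+\dt(\nabla V\,\nabla\eta)-\nabla\dt V\,\nabla\eta.
\]
Thus \eqref{form2} reads
\begin{equation}\label{form3}
\dt(L\eta+\rho u-W)+M\eta+\nabla\pi=K-\nabla Q_0+\p_3Q_1,
\end{equation}
where
\[
W=\nabla V\,\nabla\eta,\qquad K=V\nabla^2u-\nabla\dt V\,\nabla\eta+(I-a)\nabla p.
\]
By Lemma \ref{nonlin}, $\norm{\nabla V}_{s-1}\ls\sqrt\E$, and each of the six factors in $K$ has $H^{s-1}$ norm $\ls\sqrt\D$. Since $H^{s-1}$ is an algebra,
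\begin{equation}\label{WK}
\norm{W}_{s-1}\ls\min(\E,\sqrt{\E\D}),\qquad\norm{K}_{s-1}\ls\D.
\end{equation}

Let $\ip fg=\sum_{|\alpha|\le s}(\p^\alpha f,\p^\alpha g)$. Moving one horizontal derivative from $f$ to $g$ extends this pairing to $H^{s-1}\times H^{s+1}$, with $|\ip fg|\ls\norm{f}_{s-1}\norm{g}_{s+1}$. Pairing \eqref{form3} with $\eta$ gives
\begin{multline}\label{etatest}
\frac d{dt}\Big(\frac12\ip{L\eta}\eta+\ip{\rho u-W}\eta\Big)+\ip{M\eta}\eta\\
=\ip{\rho u}u-\ip Wu+\ip K\eta+\ip{Q_0}{\dv\eta}-\ip{Q_1}{\p_3\eta}-\ip{\nabla\pi}\eta.
\end{multline}
The first term on the right is $\ls\norm{u}_s^2$. The next four are $\ls\sqrt\E\,\D$ by \eqref{WK} and \eqref{SG}.

The last term occurs only in case (IC), and it obeys the same bound. For $\alpha\ne0$, \eqref{pi} and \eqref{divs} give
\[
|(\p^\alpha\nabla\pi,\p^\alpha\eta)|=|(\p^\alpha\pi,\p^\alpha\dv\eta)|\ls\norm{\nabla\pi}_{s-1}\norm{\dv\eta}_s\ls\sqrt\E\,\D.
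\]
For $\alpha=0$, put $\bar a=\int_0^1\cof(I+\tau\nabla\eta)\,d\tau$. By Piola's identity,
\[
0=J-1=\int_0^1\frac d{d\tau}\det(I+\tau\nabla\eta)\,d\tau=\bar a:\nabla\eta=\dv(\bar a^T\eta).
\]
Lemma \ref{orth} then gives
\[
|(\nabla\pi,\eta)|=|(\nabla\pi,(I-\bar a^T)\eta)|\ls\norm{\nabla\pi}_0\norm{\nabla\eta}_{L^\infty}\norm{\eta}_0\ls\sqrt\E\,\D.
\]

Finally, $|\ip{\rho u-W}\eta|\ls(\norm{u}_{s-1}+\E)\sqrt\E$. Integrating \eqref{etatest} and using \eqref{coer}, we obtain
\[
\sup\norm{\eta}_{1,s}^2+\int\norm{\Lambda\eta}_{0,s}^2\ls\E(t_0)+\X^{3/2}+\X^{1/2}\sup\norm{u}_{s-1}+\int\norm{u}_s^2.
\]
The right side is controlled by Proposition \ref{P1} and \eqref{rule}. The last assertion follows from \eqref{rule}, since the second inequality in \eqref{interp} gives
\[
\int\norm{\Lambda\eta}_{s-1,1}^2\ls\X^{1-1/s}\Big(\int\norm{\Lambda\eta}_{0,s}^2\Big)^{1/s}.\qedhere
\]
\end{proof}

\subsection{Improved estimates}

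\subsubsection{Elliptic regularity}

\begin{prop}\label{P3}
The quantity $\int\big([\dt u]_{s-1}^2+\norm{u}_{s,1}^2+\norm{\nabla_*\pi}_{s-1}^2\big)$ is controlled.
\end{prop}

\begin{proof}
Let either $Z=\dt^j$ with $1\le j\le n-1$ and $k=s+1-2j$, or $Z\in\{1,\p_1,\p_2\}$ and $k=s$. Then $Zu=0$ on $\p\Omega$. Apply $Z$ to \eqref{form2}, and use the Lam\'e estimate of Lemma \ref{ell} in case (C) and the Stokes estimate in case (IC). With \eqref{SG} and \eqref{divs}, this gives
\begin{equation}\label{elli}
\norm{Zu}_k+\norm{\nabla Z\pi}_{k-2}\ls\norm{Z(\rho\dt u)}_{k-2}+\norm{Z\Lambda\eta}_{k-1}+[u]_s+\sqrt{\E\D}.
\end{equation}
For $Z=\dt^j$ we have $\norm{Z\Lambda\eta}_{k-1}\ls\norm{\dt^{j-1}u}_k\le[u]_s$. Taking $j=n-1,\dots,1$ in turn, we find
\[
[\dt u]_{s-1}\ls\norm{\dt^nu}_1+[u]_s+\sqrt{\E\D}.
\]
The other three choices of $Z$ give
\[
\norm{u}_{s,1}+\norm{\nabla_*\pi}_{s-1}\ls\norm{\dt u}_{s-1}+\norm{\Lambda\eta}_{s-1,1}+[u]_s+\sqrt{\E\D}.
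\]
Square these two bounds, integrate, and apply Propositions \ref{P1} and \ref{P2}.
\end{proof}

\subsubsection{ODE regularity}

\begin{prop}\label{P4}
The quantity $\sup\norm{\eta}_{s+1}^2+\int\D$ is controlled.
\end{prop}

\begin{proof}
Put $y=\p_3^2\eta$ and $f=\nu\,\dt y+\sigma y$, where
\[
\nu=\operatorname{diag}(\mu,\mu,2\mu+\mu'),\qquad\sigma=\operatorname{diag}(\beta,\beta,\gamma).
\]
By \eqref{form2},
\[
f=\rho\dt u+(Lu+\nu\p_3^2u)+(M\eta+\sigma\p_3^2\eta)+\nabla\pi-G.
\]
The first bracket is a combination of entries of $\nabla_*\nabla u$, and the second of entries of $\nabla_*\Lambda\eta$. Hence
\begin{equation}\label{fi}
\norm{f_i}_{s-1}\ls\norm{\dt u}_{s-1}+\norm{u}_{s,1}+\norm{\Lambda\eta}_{s-1,1}+\norm{\nabla_*\pi}_{s-1}+\sqrt{\E\D}
\end{equation}
for $i=1,2$, and for $i=3$ in case (C). For $i=3$ in case (IC), \eqref{fi} follows instead from \eqref{divs} and the identities
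\[
y_3=\p_3\dv\eta-\dv_*\p_3\eta_*,\qquad\dt y_3=\p_3\dv u-\dv_*\p_3u_*.
\]
So $\int\norm{f}_{s-1}^2$ is controlled, by Propositions \ref{P2} and \ref{P3}. For each fixed $i$, with $\nu_i,\sigma_i>0$ the diagonal entries,
\[
\norm{f_i}_{s-1}^2=\nu_i^2\norm{\dt y_i}_{s-1}^2+\sigma_i^2\norm{y_i}_{s-1}^2+\nu_i\sigma_i\frac d{dt}\norm{y_i}_{s-1}^2.
\]
Thus $\sup\norm{y}_{s-1}^2+\int(\norm{y}_{s-1}^2+\norm{\dt y}_{s-1}^2)$ is controlled. Sorting derivatives by the number of factors $\p_3$, we have
\begin{gather*}
\norm{\eta}_{s+1}\ls\norm{y}_{s-1}+\norm{\eta}_{1,s},\qquad\norm{\Lambda\eta}_s\ls\norm{y}_{s-1}+\norm{\Lambda\eta}_{s-1,1},\\
[u]_{s+1}\ls\norm{\dt y}_{s-1}+\norm{u}_{s,1}+[\dt u]_{s-1}.
\end{gather*}
Propositions \ref{P2} and \ref{P3} complete the proof.
\end{proof}

\subsubsection{Synthesis}

\begin{thm}\label{apriori}
For each $n\ge2$ there is $\delta_n>0$ such that every solution of class \eqref{class} with $\X_n(t_0,t_1)\le\delta_n$ satisfies
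\[
\X_n(t_0,t_1)\ls\E_n(t_0).
\]
\end{thm}

\begin{proof}
For $j\le n-1$, \eqref{trace} gives $\sup\norm{\dt^ju}_{s-2j}^2\ls\E(t_0)+\int\D$. The case $j=n$ is covered by Proposition \ref{P1}. By Proposition \ref{P4}, $\X$ is therefore controlled. Taking $\epsilon=1/2$ in \eqref{ctrl} yields $\X\ls\E(t_0)+\X^{3/2}$, and the last term is absorbed when $\delta_n$ is small.
\end{proof}

\subsection{Global energy estimates}\label{global}

\begin{proof}[Proof of Theorem \ref{main}]
Put $n=2N$ and $\delta=\min(\delta_0,\delta_2,\dots,\delta_n)$. The function $T\mapsto\X_n(0,T)$ is continuous and starts at $\E_n(0)$. While it is at most $\delta$, Theorem \ref{apriori} bounds it by $C\E_n(0)$, which is at most $\delta/2$ if $\varepsilon_0$ is small. It therefore never reaches $\delta$, and the local solution can be continued indefinitely in steps of length $T_0$. This proves global existence and \eqref{bound}. Uniqueness is part of the local theory, and \eqref{press} is \eqref{pi} at level $m$.

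It remains to prove \eqref{decay} for $2\le m<n$. Put $k=2(n-m)$ and $\varepsilon=\E_n(0)$, which we may assume positive. Since $\X_m\le\X_n\le\delta$, Theorem \ref{apriori} applies at level $m$ on every interval. Hence
\begin{equation}\label{tail}
\sup_{\tau\ge t}\E_m(\tau)+Y(t)\ls\E_m(t),\qquad Y(t):=\int_t^\infty\D_m\,d\tau.
\end{equation}
Sobolev interpolation gives $\norm{\eta}_{2m+1}\ls\norm{\eta}_{2m}^{k/(k+1)}\norm{\eta}_{2n+1}^{1/(k+1)}$, and $[u]_{2m}^2\le\min(\D_m,\E_n)$. By \eqref{poinc} and \eqref{bound},
\begin{equation}\label{EDk}
\E_m^{1+1/k}\ls\varepsilon^{1/k}\D_m.
\end{equation}
Thus $-Y'\gtrsim\varepsilon^{-1/k}Y^{1+1/k}$ and $Y(0)\ls\varepsilon$, so that $Y(t)\ls\varepsilon(1+t)^{-k}$. Using \eqref{tail} and \eqref{EDk} once more,
\[
t\,\E_m(t)^{1+1/k}\ls\int_{t/2}^t\E_m^{1+1/k}\,d\tau\ls\varepsilon^{1/k}Y(t/2)\ls\varepsilon^{1+1/k}t^{-k}.
\]
Hence $\E_m(t)\ls\varepsilon t^{-k}$. Together with \eqref{bound}, this is \eqref{decay}.
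\end{proof}

\appendix

\section{Elliptic regularity and calculus inequalities}\label{app}

\begin{lem}\label{ell}
Let $k\ge2$, $v\in H^k(\Omega)\cap H^1_0(\Omega)$ and $\nabla\varpi\in H^{k-2}(\Omega)$. Then
\begin{align*}
\norm{v}_k&\ls\norm{Lv}_{k-2}+\norm{v}_1,\\
\norm{v}_k+\norm{\nabla\varpi}_{k-2}&\ls\norm{Lv+\nabla\varpi}_{k-2}+\norm{\dv v}_{k-1}+\norm{v}_1.
\end{align*}
\end{lem}

\begin{proof}
These are the classical local estimates for the Lam\'e and Stokes systems (\cite{ADN}, \cite[Chapter IV]{G}), summed over the horizontal translates of a fixed box $U$. In the Stokes estimate, $\nabla\dv v$ is treated as a force. The lower-order pressure term on each box is bounded by $\inf_c\norm{\varpi-c}_{L^2(U)}\ls\norm{\nabla\varpi}_{H^{-1}(U)}$ and the equation.
\end{proof}

\begin{lem}\label{orth}
If $\nabla\varpi\in L^2(\Omega)$, $z\in H^1_0(\Omega)$ and $\dv z=0$, then $(\nabla\varpi,z)=0$.
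\end{lem}

\begin{proof}
For $R\ge1$, let $\chi_R(x_*)$ be a cutoff equal to $1$ for $|x_*|\le R$ and to $0$ for $|x_*|\ge2R$, with $|\nabla\chi_R|\ls1/R$. Let $c_R$ be the mean of $\varpi$ on $\Omega\cap\{|x_*|<2R\}$. By Poincar\'e's inequality on this convex set,
\[
|(\nabla\varpi,\chi_Rz)|=|(\varpi-c_R,z\cdot\nabla\chi_R)|\ls\norm{\nabla\varpi}_0\norm{z}_{L^2(|x_*|>R)}\to0.\qedhere
\]
\end{proof}

\begin{lem}\label{alg}
Let $k\ge2$ and $2i+2l\le k$. Then
\[
\norm{\dt^if\,\dt^lg}_{k-2i-2l}\ls[f]_k[g]_k,\qquad\text{and hence}\qquad[fg]_k\ls[f]_k[g]_k.
\]
If $h$ is smooth near $0$, $h(0)=0$ and $[f]_k$ is small, then $[h(f)]_k\ls[f]_k$. If also $h'(0)=0$, then $\norm{h(f)}_k\ls\norm{f}_{L^\infty}\norm{f}_k$.
\end{lem}

\begin{proof}
In three dimensions $H^{k_1}\cdot H^{k_2}\subset H^{k_3}$ whenever $0\le k_3\le\min(k_1,k_2)$ and $k_1+k_2-k_3>3/2$. Here $k_1+k_2-k_3=k$. The bounds for $\norm{h(f)}_k$ are Moser's composition and product inequalities. The time derivatives of $h(f)$ are estimated by the chain rule and the product bound.
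\end{proof}

\begin{lem}
For $k\ge1$,
\begin{gather}
\norm{f}_{k-1}\ls\norm{f}_k^{1-1/k}\norm{f}_0^{1/k},\qquad\norm{f}_{k-1,1}\ls\norm{f}_k^{1-1/k}\norm{f}_{0,k}^{1/k},\label{interp}\\
\sup_{[t_0,t_1]}\norm{f}_k^2\ls\norm{f(t_0)}_k^2+\int_{t_0}^{t_1}\big(\norm{f}_{k+1}^2+\norm{\dt f}_{k-1}^2\big)\,dt.\label{trace}
\end{gather}
\end{lem}

\begin{proof}
The first inequality is Sobolev interpolation. For the second, let $\hat f(\xi,x_3)$ be the horizontal Fourier transform, and let $0\le l\le k-1$. Interpolation on $(0,1)$ gives
\[
(1+|\xi|)^{k-l}\norm{\p_3^l\hat f}_{L^2(0,1)}\ls\big((1+|\xi|)^k\norm{\hat f}_{L^2(0,1)}\big)^{1-l/k}\norm{\hat f}_{H^k(0,1)}^{l/k}.
\]
Take the $L^2_\xi$ norm, and use H\"older's inequality and $\norm{f}_{0,k}\ls\norm{f}_k$.

For \eqref{trace}, extend $f$ to $\mathbb{R}^3$ by a linear operator that is bounded on $H^{k-1}$, $H^k$ and $H^{k+1}$. Then integrate the inequality $\frac d{dt}\norm{f}_{H^k(\mathbb{R}^3)}^2\ls\norm{f}_{H^{k+1}(\mathbb{R}^3)}\norm{\dt f}_{H^{k-1}(\mathbb{R}^3)}$.
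\end{proof}

\end{document}
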